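\documentclass{elsarticle}
\usepackage{amsfonts,amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}{Problem}

\begin{document}

\begin{frontmatter}

\title{On Simpleness of Semirings with Minimal One-Sided Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Katsov, Nam and Zumbr\"agel described the semirings that are ideal-simple, congruence-simple, and contain a projective minimal one-sided ideal. We remove both the projectivity and the congruence-simpleness: a semiring is ideal-simple with a minimal left ideal iff it is Morita equivalent to a division semiring. Its minimal one-sided ideals are then automatically projective. This yields a Wedderburn--Artin theorem for semirings that are arbitrary, not necessarily direct, sums of minimal left ideals. We also describe explicitly all left artinian ideal-simple semirings. They are right artinian, and those that are not rings have only finitely many one-sided ideals. Finally, a congruence-simple hemiring with either chain condition on either side is shown to be a ring or finite. Examples show that the main theorem fails without an identity element, and that noetherian ideal-simple semirings need not have minimal left ideals.
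\end{abstract}

\end{frontmatter}

\section{Introduction}

By the Wedderburn--Artin theorem, a simple ring with identity that has a minimal left ideal is a matrix ring over a division ring. The usual proofs depend on subtraction. Schur's lemma, for instance, needs a homomorphism with zero kernel to be injective, and this is false for semimodules. Moreover, a semiring can be simple in two different senses, according to whether one excludes ideals or congruences.

The known semiring versions of the theorem therefore carry additional hypotheses. Early work \cite{bourne,bz,steinfeld,grillet,stone} uses direct decompositions, or minimal ideals on both sides. The standard form of the theorem says that a semiring is a \emph{direct} sum of minimal left ideals iff it is a finite product of matrix semirings over division semirings (\cite[Theorem~7.8]{hw}, \cite[Theorem~4.5]{knt09}); see \cite[Theorem~3.4]{knz18} for a version with congruences. Artinian ideal-simple semirings have been described when their left ideals are subtractive \cite[Theorem~3.7]{knt11}, and when their addition is the maximum in a chain \cite[Theorem~6.4]{knz}.

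The closest result to ours is due to Katsov, Nam and Zumbr\"agel \cite[Theorem~5.11]{knz}. They proved that a semiring which is simple in both senses and has a \emph{projective} minimal one-sided ideal is a matrix ring over a division ring, or the endomorphism semiring of a finite distributive lattice. For ideal-simple semirings with such an ideal, they obtained a description up to semiisomorphism \cite[Theorem~5.12]{knz}.

Our main result, Theorem~\ref{thm:main}, has exactly the hypotheses of the classical theorem:
\begin{quote}
  \textit{A semiring is ideal-simple and has a minimal left ideal iff it is isomorphic to $eM_n(D)e$ for a division semiring $D$ and a nonzero idempotent matrix $e$.}
\end{quote}
The difficulty is to find an idempotent in a minimal left ideal. This cannot be done by multiplicative arguments alone, since simple semigroups with minimal left ideals may have no idempotents \cite[Chapter~8]{cp}. We show instead that the semiring is a subdirect product of an additively idempotent semiring and a possibly trivial matrix semiring. An idempotent is found in the first factor and lifted with the help of the second.

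The material is arranged as follows. Section~2 fixes the terminology and states the results we quote. Section~3 establishes the subdirect decomposition. Section~4 contains the main theorem and its extension to arbitrary sums of minimal left ideals (Theorem~\ref{thm:sum}). In Section~5 we describe all left artinian ideal-simple semirings (Theorem~\ref{thm:artin}). Section~6 treats congruence-simpleness on its own. It shows that chain conditions force a congruence-simple hemiring to be a ring or finite (Theorem~\ref{thm:finite}), which strengthens \cite[Corollary~4.7]{knz}, and it answers Problems~2, 3, 4 and~6 of \cite{knz}.

Results of \cite{knz} are numbered as in its arXiv version of May 2011. Our general references are \cite{golan} for semirings and \cite{birkhoff} for lattices and lattice-ordered groups.

\section{Preliminaries}

A \textit{hemiring} is a commutative monoid $(R,+,0)$ with an associative multiplication that distributes over addition and has $0$ as an absorbing element. A \textit{semiring} is a hemiring with an identity $1\ne0$, and a \textit{division semiring} is one in which all nonzero elements are invertible. A hemiring is \textit{proper} if it is not a ring, and \textit{zerosumfree} if $x+y=0$ implies $x=y=0$. An element $\infty$ is \textit{infinite} if $\infty+x=\infty$ for all $x$. The word ``idempotent'', used alone, refers to multiplication.

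A hemiring is \textit{ideal-simple} (\textit{congruence-simple}) if it has only the two trivial ideals (congruences), and \textit{simple} if it has both properties. A \textit{minimal} left ideal is one that is minimal among all nonzero left ideals. Chain conditions also refer to all one-sided ideals, subtractive or not. The product of two additive submonoids means the set of finite sums of products.

We write $\mathbf B$ for the Boolean semifield, and $\mathbf E_M$ for the endomorphism semiring of a semilattice $(M,+,0)$. Two semirings are \textit{Morita equivalent} if their categories of left semimodules are equivalent. We shall use the following two results.

\begin{proposition}[{\cite[Proposition~3.1]{zum}}]\label{prop:zum}
  Every proper congruence-simple hemiring is additively idempotent.
\end{proposition}

\begin{theorem}[{\cite[Proposition~5.2 and Theorem~5.7]{knz}}]\label{thm:knz}
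  Let $R$ and $S$ be semirings.
  \begin{enumerate}[\ \ (i)\ ]
  \item $R$ is Morita equivalent to $S$ iff $R\cong eM_n(S)e$ for some $n$ and some idempotent $e$ with $M_n(S)eM_n(S)=M_n(S)$.
  \item $R$ is Morita equivalent to $\mathbf B$ iff $R\cong\mathbf E_M$ for a nonzero finite distributive lattice $M$. Such semirings are simple.
  \end{enumerate}
\end{theorem}

The next two lemmas collect the elementary arguments that carry over from rings.

\begin{lemma}\label{lem:basic}
  Let $R$ be an ideal-simple semiring with a minimal left ideal.
  \begin{enumerate}[\ \ (i)\ ]
  \item $R$ is a sum of minimal left ideals, and any one of them maps homomorphically onto any other.
  \item Suppose that $Rf$ is a minimal left ideal for some idempotent $f$. Then $D:=fRf$ is a division semiring, $R\cong eM_n(D)e$ for some nonzero idempotent $e$, and every nonzero homomorphism between minimal left ideals is bijective.
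  \item If $\pi:R\longrightarrow S$ is a surjective homomorphism of semirings, then $\pi^{-1}(0)=0$, $S$ is ideal-simple, and $\pi$ maps minimal left ideals onto minimal left ideals.
  \end{enumerate}
\end{lemma}

\begin{proof}
  A nonzero left ideal $L$ is minimal iff $Rx=L$ for all nonzero $x\in L$. This and the ideal-simpleness of $R$ give (iii).

  (i). If $L$ is minimal, then each $Ly$ is zero or minimal, and $LR=R$. If $L'$ is also minimal, then $LL'=LRL'=L'$. So $Ly=L'$ for some $y\in L'$.

  (ii). For $0\ne x\in D$ choose $s$ with $sx=f$. Then $(fsf)x=f$, and hence $D$ is a division semiring. Write $1=\sum_{i=1}^n c_ifd_i$ and put $\varphi(x):=(fd_ixc_jf)_{i,j}\in M_n(D)$. The map $\varphi$ preserves sums and products, and it is injective because $x=\sum_{i,j}c_i\varphi(x)_{ij}d_j$. With $e:=\varphi(1)$ we have $eAe=\varphi(\sum_{i,j}c_iA_{ij}d_j)$ for all $A\in M_n(D)$. Thus the image of $\varphi$ is $eM_n(D)e$.

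  A nonzero homomorphism $L\longrightarrow L'$ of minimal left ideals is surjective, and by (i) it fits into a chain of surjections $Rf\longrightarrow L\longrightarrow L'\longrightarrow Rf$. The composite is the right multiplication by a nonzero element of $D$, so it is bijective. Hence all three maps are bijective.
\end{proof}

\begin{lemma}\label{lem:corner}
  Let $D$ be a division semiring, $e\in M_n(D)$ a nonzero idempotent, $R:=eM_n(D)e$, and $Q:=D^ne$ the left $D$-semimodule spanned by the rows of $e$. Then $R$ is ideal-simple, is Morita equivalent to $D$, and has minimal left and minimal right ideals. Moreover, $R\cong{\rm End}(_DQ)$, and the left ideals of $R$ correspond, with inclusions preserved, to the subsemimodules of $Q$.
\end{lemma}

\begin{proof}
  Let $P:=eD^n$ be the span of the columns of $e$. Then $PQ=R$ and $QP=D$. If $0\ne x\in R$, rescaling a nonzero entry of $x$ gives $q\in Q$ and $p\in P$ with $qxp=1$. So every $p'q'=(p'q)x(pq')$ lies in $RxR$, and $R$ is ideal-simple. In particular $M_n(D)$ is ideal-simple, and Theorem~\ref{thm:knz}\,(i) applies.

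  The endomorphisms of the retract $Q$ of $D^n$ are the right multiplications by elements of $R$. The maps $L\longmapsto QL$ and $N\longmapsto PN$ between left ideals and subsemimodules are mutually inverse. For $0\ne q\in Q$ the subsemimodule $Dq$ is minimal, so $R$ has a minimal left ideal. The right-hand side is symmetric.
\end{proof}

\section{Two Congruences on Ideal-Simple Semirings}

For elements $x,y$ of a semiring $R$ we write
\begin{align*}
  x\le y &\quad\text{if } x+z=y \text{ for some } z\in R,\\
  x\preceq y &\quad\text{if } x\le ny \text{ for some integer } n\ge1,\\
  x\sim y &\quad\text{if } x\preceq y \text{ and } y\preceq x,\\
  x\asymp y &\quad\text{if } 2x+y=x+2y.
\end{align*}
The relations $\le$ and $\preceq$ are preorders compatible with both operations. The relation $\sim$ is a congruence with an additively idempotent quotient. This congruence, and the halving argument in Lemma~\ref{lem:absorb}, are standard tools in the study of congruence-simple semirings \cite{ehjk,monico,zum}.

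The relation $x\asymp y$ says that $x+m=y+m$ for $m=x+y$. It is reflexive and symmetric. Two such relations can be added, and each can be multiplied on either side by a fixed element. In general $\asymp$ is not transitive: in $\mathbb N\cup\{\infty\}$ one has $1\asymp\infty\asymp2$, but not $1\asymp2$.

\begin{lemma}\label{lem:commute}
  In any semiring, $a+b=1$ implies $ab\asymp ba$.
\end{lemma}

\begin{proof}
  We have $a^2+ab=a=a^2+ba$ and $ab+b^2=b=ba+b^2$. Multiply the first equation on the right by $b$ and the second on the right by $a$, and add the results. This gives $ab+m=ba+m$ with $m:=a^2b+b^2a$. Since $a,b\le1$, we have $m\le ab+ba$.
\end{proof}

\begin{lemma}\label{lem:absorb}
  Let $R$ be a proper ideal-simple semiring.
  \begin{enumerate}[\ \ (i)\ ]
  \item $R$ is zerosumfree, and all positive integers are invertible in $R$. In particular, $x\sim0$ implies $x=0$.
  \item If $x+m=y+m$ and $m\preceq m'$, then $x+m'=y+m'$.
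  \item If $x+m=y+m$, $m\preceq x$ and $m\preceq y$, then $x=y$. In particular, $x\sim y$ and $x\asymp y$ together imply $x=y$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (i). The elements with an additive inverse form a proper ideal, which must be $0$. Hence $nR$ is a nonzero ideal for each $n\ge1$, and $nR=R$.

  (ii). For some $k$ we have $x+2^km'=y+2^km'$. Now $x+2w=y+2w$ implies $2(x+w)=x+y+2w=2(y+w)$, and so $x+w=y+w$. Apply this $k$ times.

  (iii). By (ii), $2x=x+y=2y$.
\end{proof}

For the rest of this section, $R$ is a proper ideal-simple semiring with a minimal left ideal. We first find idempotents modulo $\sim$.

\begin{lemma}\label{lem:approx}
  Every minimal left ideal $I$ of $R$ contains a nonzero element $u$ such that $xu\sim x$ for all $x\in I$.
\end{lemma}

\begin{proof}
  Write $1=a_1+\dots+a_n$, where each $a_i$ lies in a minimal left ideal. Every word of length $n+1$ in these elements repeats some letter $a_i$. As all letters are $\le1$, such a word is $\le a_i^2$. Therefore
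  \begin{equation}\label{eq:squares}
    1=(a_1+\dots+a_n)^{n+1}\preceq a_1^2+\dots+a_n^2\:.
  \end{equation}

  Fix $0\ne r\in I$, and let $J:=\{i\mid ra_i\ne0\}$. For $i\in J$, minimality provides $s_i$ with $s_ira_i=a_i$. Then $s_ir$ is a nonzero element of $I$, so there is $s_i'$ with $s_i's_ir=r$. From $a_i\le1$ we get
  \begin{equation*}
    s_ir\,a_is_ir=a_is_ir\le s_ir\:.
  \end{equation*}
  Multiplying on the left by $s_i'$ gives $ra_is_ir\le r$. On the other hand, $ra_is_ir\ge ra_is_ira_i=ra_i^2$.

  Put $u:=\sum_{i\in J}a_is_ir\in I$. Since $ra_i^2=0$ for $i\notin J$, these inequalities and \eqref{eq:squares} give
  \begin{equation*}
    r\preceq\sum_{i\in J}ra_i^2\le ru\le nr\:.
  \end{equation*}
  Thus $ru\sim r$, and in particular $u\ne0$. As $I=Rr$, the claim follows.
\end{proof}

The following proposition is the key step of the paper.

\begin{proposition}\label{prop:cong}
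  The relation $\asymp$ is a congruence on $R$.
\end{proposition}

\begin{proof}
  Only transitivity has to be proved. Take $u$ as in Lemma~\ref{lem:approx}, so that $Ru$ is minimal and $u^2\sim u$. We first work in the subhemiring $H:=uRu$, where $ux\sim x\sim xu$ for all $x\in H$. It has the following two properties.
  \begin{enumerate}[\ \ (a)\ ]
  \item For each nonzero $x\in H$ there is a nonzero $\bar x\in H$ with $\bar xx\sim u\sim x\bar x$.
  \item If $x,v,v'\in H$, $x\ne0$ and $xv=xv'$, then $v=v'$.
  \end{enumerate}
  For (a), choose $s$ with $sx=u$ and put $\bar x:=usu$. Then $\bar xx\sim usx=u^2\sim u$. So in the multiplicative monoid $H/{\sim}$ every nonzero element has a nonzero left inverse, and such inverses are two-sided. For (b), note that $xu\sim x$ is nonzero, so $sxu=u$ for some $s\in R$. Since $v,v'\in uR$, we get $v=sxv=sxv'=v'$.

  Now let $x\asymp y\asymp z$ in $H$, and put
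  \begin{equation*}
    w:=x+z,\qquad k:=w+2y,\qquad v:=2x+z,\qquad v':=x+2z\:.
  \end{equation*}
  We must show that $v=v'$. We may assume that $w\ne0$, and then $k\ne0$. The hypothesis gives
  \begin{equation}\label{eq:vy}
    v+y=x+2y+z=v'+y\:.
  \end{equation}
  Adding $x\asymp y$, $z\asymp y$ and $w\asymp w$, we also obtain $2w\asymp k$.

  Put $p:=\bar wv$ and $p':=\bar wv'$. Since $v\sim w\sim v'$, we have $p\sim u\sim p'$. Multiply \eqref{eq:vy} on the left by $w\bar w$. As $w\bar wy\sim y\preceq k$, Lemma~\ref{lem:absorb}\,(ii) gives $wp+k=wp'+k$, and hence
  \begin{equation*}
    2wp+k=2wp'+k\:.
  \end{equation*}
  Next, $kp\asymp2wp$ and $kp+2wp\sim k+2w\preceq k$. By the same lemma, $kp+k=2wp+k$. Likewise $kp'+k=2wp'+k$. Therefore $kp+k=kp'+k$. Since $kp\sim k\sim kp'$, Lemma~\ref{lem:absorb}\,(iii) shows that $kp=kp'$. Two applications of (b) now give $p=p'$ and $v=v'$. Thus $\asymp$ is transitive on $H$.

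  Finally, write $1=\sum_ic_iud_i$, and consider the additive maps $\theta_{ij}:R\longrightarrow H$ given by $\theta_{ij}(x):=ud_ixc_ju$. They separate the elements of $R$, because $x=\sum_{i,j}c_i\theta_{ij}(x)d_j$. Hence $x\asymp y$ iff $\theta_{ij}(x)\asymp\theta_{ij}(y)$ for all $i,j$, and $\asymp$ is transitive on $R$.
\end{proof}

\begin{proposition}\label{prop:subdirect}
  The semiring $R$ embeds subdirectly in $(R/{\sim})\times(R/{\asymp})$. If $R$ is additively idempotent, then $\asymp$ is universal. Otherwise $R/{\asymp}$ has a minimal left ideal generated by an idempotent, and it is isomorphic to a full matrix semiring over a division semiring.
\end{proposition}

\begin{proof}
  The first assertion is Lemma~\ref{lem:absorb}\,(iii), and the second holds because $1\asymp0$ iff $2=1$. So let $2\ne1$. By Lemma~\ref{lem:basic}\,(iii), $S:=R/{\asymp}$ is a zerosumfree ideal-simple semiring with a minimal left ideal.

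  If $2x+y\asymp x+2y$ in $R$, then $x+4(x+y)=y+4(x+y)$, and so $x\asymp y$ by Lemma~\ref{lem:absorb}\,(ii). This means that the relation $\asymp$ of the semiring $S$ is the equality. By Lemma~\ref{lem:commute}, any two elements of $S$ with sum $1$ commute.

  Write $1=a_1+\dots+a_m$ in $S$, with each $a_i$ in a minimal left ideal and $m$ as small as possible. Put $b_i:=\sum_{j\ne i}a_j$. The element $b_ia_i=a_ib_i$ lies both in $Sa_i$ and in $\sum_{j\ne i}Sa_j$. If it were nonzero, it would generate $Sa_i$. We would then have $1\in\sum_{j\ne i}Sa_j$, against the choice of $m$. Hence $a_ib_i=0$, and as $S$ is zerosumfree, the $a_i$ are orthogonal idempotents. By Lemma~\ref{lem:basic}, $S=\bigoplus_iSa_i\cong(Sa_1)^m$ as a left semimodule. So $S\cong M_m(a_1Sa_1)$, where $a_1Sa_1$ is a division semiring.
\end{proof}

\section{Ideal-Simpleness and Minimal One-Sided Ideals}

We can now prove the main result.

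\begin{theorem}\label{thm:main}
  The following conditions on a semiring $R$ are equivalent:
  \begin{enumerate}[\ \ (i)\ ]
  \item $R$ is ideal-simple and has a minimal left ideal;
  \item $R$ is ideal-simple and has a minimal right ideal;
  \item $R\cong eM_n(D)e$ for a division semiring $D$, an integer $n\ge1$ and a nonzero idempotent $e\in M_n(D)$;
  \item $R$ is Morita equivalent to a division semiring.
  \end{enumerate}
  When they hold, every minimal one-sided ideal of $R$ is generated by an idempotent, and hence is projective.
\end{theorem}

\begin{proof}
  By Theorem~\ref{thm:knz}\,(i) and Lemma~\ref{lem:corner}, (iii) and (iv) are equivalent and imply (i) and (ii). By symmetry and Lemma~\ref{lem:basic}\,(ii), it remains to show that under (i) every minimal left ideal $I$ contains a nonzero idempotent. For rings this is classical \cite[\S3]{lam}, so let $R$ be proper.

  Take $u\in I$ as in Lemma~\ref{lem:approx}. Then $Iu$ is a nonzero left ideal contained in $I$, so there is $t\in I$ with $tu=u$. We have $t\ne0$ and $t\sim tu=u$. It follows that $t^2\sim tu\sim t$.

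  We claim that also $t^2\asymp t$. This is clear if $\asymp$ is universal. Otherwise, let $\pi:R\longrightarrow R/{\asymp}$ be the quotient map. Right multiplication by $\pi(u)$ is a nonzero endomorphism of the minimal left ideal $\pi(I)$. By Proposition~\ref{prop:subdirect} and Lemma~\ref{lem:basic}\,(ii), it is injective. Since $t^2u=tu$, we get $\pi(t^2)=\pi(t)$, as claimed.

  Lemma~\ref{lem:absorb}\,(iii) now gives $t^2=t$. Thus $I=Rt$, which is a retract of ${}_RR$.
\end{proof}

In particular, the word ``projective'' can be deleted from Theorems~5.11, 5.12, 5.15 and~5.17 of \cite{knz}. In the other case covered by \cite[Theorem~5.12]{knz}, that of an infinite element, the semiisomorphism is also replaced by an isomorphism.

\begin{corollary}
  Let $R$ be a proper ideal-simple semiring.
  \begin{enumerate}[\ \ (i)\ ]
  \item If $R$ has an infinite element, then $R\cong\mathbf E_M$ for a nonzero finite distributive lattice $M$.
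  \item If $R$ is additively cancellative and has a minimal left ideal, then $R$ is a full matrix semiring over a division semiring.
  \end{enumerate}
\end{corollary}

\begin{proof}
  (i). The ideal $\{z\mid 2z=z\}$ contains $\infty$, so $R$ is additively idempotent. For $x\ne0$, the set $\{y\mid y\le\infty x\infty\}$ is an ideal containing $x$, whence $\infty x\infty=\infty$. So $\infty$ is idempotent, $R\infty$ is a minimal left ideal, and $\infty R\infty\cong\mathbf B$. Apply Lemmas~\ref{lem:basic}\,(ii) and~\ref{lem:corner}, and Theorem~\ref{thm:knz}\,(ii).

  (ii). Here $\asymp$ is the equality, and Proposition~\ref{prop:subdirect} applies.
\end{proof}

Next we remove the directness assumption from the standard Wedderburn--Artin theorem for semirings.

\begin{theorem}\label{thm:sum}
  The following conditions on a semiring $R$ are equivalent:
  \begin{enumerate}[\ \ (i)\ ]
  \item $R$ is a sum of minimal left ideals;
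  \item $R$ is a sum of minimal right ideals;
  \item $R\cong e_1M_{n_1}(D_1)e_1\times\dots\times e_sM_{n_s}(D_s)e_s$ for some division semirings $D_i$ and nonzero idempotent matrices $e_i$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  By Lemmas~\ref{lem:corner} and~\ref{lem:basic}\,(i), and by symmetry, it suffices to prove (i) $\Longrightarrow$ (iii). As $R$ has an identity, $R=L_1+\dots+L_n$ with all $L_i$ minimal. Write $i\to j$ if $L_iL_j\ne0$, that is, if $L_iL_j=L_j$.

  If $i\to j\to k$, then $L_iL_k=L_iL_jL_k=L_k$, so the relation is transitive. If $i\to k$ and $j\to k$, then $L_iL_jL_k=L_k$, so $i\to j$. Since $L_iR\ne0$, each $i$ has an arrow to some $k$. The last rule therefore gives $i\to i$, and then it gives symmetry. Thus $\to$ is an equivalence relation.

  Let $R_1,\dots,R_s$ be the sums of the $L_i$ over its classes. These are ideals with sum $R$, and $R_cR_d=0$ for $c\ne d$. Decomposing $1$, we see that each $R_c$ is a semiring and $R\cong R_1\times\dots\times R_s$. If $J$ is a nonzero ideal of $R_c$, then $JL_i\ne0$ for some $i$ in the corresponding class. Hence $L_i=JL_i\subseteq J$, and $L_j=L_iL_j\subseteq J$ for every $j$ in that class. So $R_c$ is ideal-simple, and Theorem~\ref{thm:main} applies to it.
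\end{proof}

The identity element in Theorem~\ref{thm:main} cannot be omitted, as the following variant of the Baer--Levi semigroups shows.

\begin{example}
  Let $H$ consist of a zero element and all continuous strictly increasing maps $[0,1]\longrightarrow(0,1)$, with pointwise maximum as addition and composition as multiplication. For nonzero $f,g\in H$, the map $gf^{-1}$ on $[f(0),f(1)]$ extends to an element of $H$. So $Hf=H$, and the hemiring $H$ is ideal-simple and is its own minimal left ideal. It has no nonzero idempotent, since an injective idempotent map is the identity. It has no minimal right ideal either, since $0\ne fH\not\ni f$ for every nonzero $f$.
\end{example}

\section{Artinian Ideal-Simple Semirings}

Unlike their ring counterparts, the semirings of Theorem~\ref{thm:main} are usually not artinian. To determine which of them are, we need some preparation.

Let $D$ be a proper division semiring. The nonzero elements of $D/{\sim}$ form a lattice-ordered group $G$, with order induced by $\preceq$ and join induced by addition. By Proposition~\ref{prop:cong},
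\begin{equation*}
  K:=\{g\in D\setminus\{0\}\mid g\asymp1\}
\end{equation*}
is a multiplicative group. It is closed under \textit{convex combinations} $\sum\alpha_ig_i$, where $\alpha_i\in D$ and $\sum\alpha_i=1$. By Lemma~\ref{lem:absorb}\,(iii), $K$ embeds in $G$. Since $\frac1n\sum g_i\sim\sum g_i$, the image is a lattice-ordered subgroup, and in $K$ we have
\begin{equation}\label{eq:join}
  g_1\vee\dots\vee g_n=\tfrac1n(g_1+\dots+g_n)\:.
\end{equation}
If $D$ is additively idempotent, then $K=G=D\setminus\{0\}$ and $\frac1n=1$.

Let $Z$ be the subgroup of $K$ generated by its \textit{atoms}, the elements covering~$1$. Distinct atoms are disjoint, and so they commute. By the Riesz decomposition property, an element between $1$ and a product of atoms is a subproduct (see \cite[Chapter~XIII]{birkhoff} for both facts). Consequently $Z$ is the free abelian group on the atoms, ordered componentwise. It is a sublattice of $K$, and every interval of $K$ with endpoints in $Z$ is a finite subset of $Z$.

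We call a matrix $e\in M_n(D)$ \textit{discrete} if
\begin{equation*}
  e=\tfrac1n(z_{ij}),\qquad\text{where } z_{ij}\in Z\ \text{ and }\
  z_{ij}=\bigvee_{k=1}^n z_{ik}z_{kj}\ \text{ for all } i,j\:.
\end{equation*}
By \eqref{eq:join}, a discrete matrix is idempotent. To specify one is to choose finitely many atoms $g_1,\dots,g_r$ and integer matrices $A^{(1)},\dots,A^{(r)}$ that are idempotent under max-plus multiplication, and to put $z_{ij}=\prod_s g_s^{A^{(s)}_{ij}}$.

A subset of $K$ is called \textit{convex} if it is closed under convex combinations.

\begin{lemma}\label{lem:convex}
  The intervals of $K$ are convex. If $C\subseteq K$ is convex, $1\in C$, and the convex subsets of $C$ satisfy the ascending or the descending chain condition, then $C\subseteq Z$.
\end{lemma}

\begin{proof}
  The first assertion holds because $\preceq$ is compatible with the operations.

  Let $a,b\in C$ and $a\preceq b$. For $x\in[a,b]$ put $\lambda:=xb^{-1}$ and $y:=(1+\lambda)^{-1}(a+\lambda b)\in C$. Since $\lambda\preceq1$, we have $y\sim a+x\sim x$, and so $y=x$. Thus $[a,b]\subseteq C$.

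  An infinite strictly monotone sequence $(x_k)$ in $[a,b]$ would give chains of convex sets $[a,x_k]$ and $[x_k,b]$, one strictly ascending and the other strictly descending. So $[a,b]$ satisfies both chain conditions and contains a finite maximal chain. Hence $a^{-1}b$ is a product of atoms.

  For $g\in C$ we have $h:=1\vee g\in C$ by \eqref{eq:join}. Applying the above to $[1,h]$ and $[g,h]$, we get $h\in Z$ and $g^{-1}h\in Z$. So $g\in Z$.
\end{proof}

\begin{lemma}\label{lem:support}
  Let $Q\subseteq D^n$ be an artinian or noetherian left subsemimodule. If two nonzero vectors of $Q$ have different supports, then $D\cong\mathbf B$.
\end{lemma}

\begin{proof}
  We first recall why $1\le\beta\le1$ implies $\beta=1$. Let $\beta=1+a$ and $1+c=1$, where $c=a+b$. If $c=0$, then $a=0$. Otherwise $1+a=bc^{-1}+ac^{-1}(1+c)=(b+a)c^{-1}=1$.

  Replacing one of the two vectors by their sum, we find $x,y\in Q$ and indices $i,j$ such that $x_i,y_i,y_j\ne0$ and $x_j=0$. The image of $Q$ under the linear map $v\longmapsto(v_iy_i^{-1},v_jy_j^{-1})$ inherits the chain condition and contains $(1,0)$ and $(1,1)$. So it contains $(1,\gamma)$ for every $\gamma\le1$.

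  Let $0\ne\beta\le1$, and consider the vectors $(1,\beta^k)$ for $k\ge1$. In the artinian case, one of them is a linear combination of later ones. In the noetherian case, one of them is a linear combination of earlier ones. The first coordinate shows that the coefficients have sum~$1$. In both cases we obtain $\beta^k\le\beta^{k+1}$ for some $k$, and therefore $\beta=1$.

  Taking $\beta=(1+d)^{-1}$, we find that $1+d=1$ for all $d\in D$. If $d\ne0$, then also $1+d^{-1}=1$, and so $d=d+1=1$.
\end{proof}

\begin{theorem}\label{thm:artin}
  The following conditions on an ideal-simple semiring $R$ are equivalent:
  \begin{enumerate}[\ \ (i)\ ]
  \item $R$ is left artinian;
  \item $R$ is left noetherian and has a minimal left ideal;
  \item $R$ is isomorphic to one of the following:
    \begin{enumerate}[(a)]
    \item a matrix ring over a division ring;
    \item $\mathbf E_M$, for a nonzero finite distributive lattice $M$;
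    \item $eM_n(D)e$, for a proper division semiring $D$ and a discrete matrix $e$.
    \end{enumerate}
  \end{enumerate}
  These conditions are equivalent to their right-hand analogs. In cases (b) and (c), $R$ has only finitely many one-sided ideals.
\end{theorem}

\begin{proof}
  For rings this is the Wedderburn--Artin theorem \cite[\S3]{lam}, so let $R$ be proper. Transposition shows that the list in (iii) is closed under passing to the opposite semiring. Thus we need only consider left ideals.\smallskip

  (iii) $\Longrightarrow$ (i), (ii). In case (b), $R$ is finite. In case (c), every nonzero vector of $Q=D^ne$ is a scalar multiple of a convex combination of the vectors $z_{i1}^{-1}(z_{i1},\dots,z_{in})\in Z^n$. Each coordinate of such a combination lies in a fixed interval of $K$ with endpoints in $Z$, and this interval is finite. Hence $Q$ has finitely many cyclic subsemimodules, and therefore finitely many subsemimodules. By Lemma~\ref{lem:corner}, $R$ has finitely many left ideals.\smallskip

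  (i) or (ii) $\Longrightarrow$ (iii). By Theorem~\ref{thm:main}, we may take $R=eM_n(D)e$, with $D$ a proper division semiring. By Lemma~\ref{lem:corner}, $Q=D^ne$ is artinian or noetherian. If $D\cong\mathbf B$, we are in case (b) by Theorem~\ref{thm:knz}. Otherwise, Lemma~\ref{lem:support} shows that all nonzero vectors of $Q$ have the same support.

  The columns of $e$ outside this support are zero. Deleting them and the corresponding rows leaves an idempotent matrix with an isomorphic row space, and $R\cong{\rm End}(_DQ)$. So we may assume that all coordinates of every nonzero vector of $Q$ are nonzero. Then $R$ has no zero divisors. Denote the coordinates of a vector $c$ by $c(j)$, and put
  \begin{equation*}
    C:=\{c\in Q\mid c(1)=1\}\:.
  \end{equation*}
  After conjugating $e$ by a diagonal matrix, we may assume that $(1,\dots,1)\in C$.

  \textit{Step 1: $C\subseteq K^n$.} By Lemma~\ref{lem:basic}\,(iii), $R/{\asymp}$ has no zero divisors. By Proposition~\ref{prop:subdirect}, it is therefore trivial or a division semiring. In either case, any two nonzero idempotents of $R$ are related by $\asymp$. Let $p$ be the first column of $e$. For $c\in C$ we have $cp=c(1)=1$, so $pc$ is a nonzero idempotent of $R$. Hence $2pc+pc'=pc+2pc'$ for all $c,c'\in C$. Multiplying on the left by $c$ gives $2c+c'=c+2c'$. Now take $c'=(1,\dots,1)$.

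  \textit{Step 2: $C$ is a finite subset of $Z^n$.} The set $C_j:=\{c(j)\mid c\in C\}$ is convex and contains $1$. A nonempty convex subset $X\subseteq C_j$ gives the subsemimodule $\{dc\mid d\in D,\ c\in C,\ c(j)\in X\}$ of $Q$, and this assignment preserves strict inclusions. By Lemma~\ref{lem:convex}, $C_j\subseteq Z$.

  Write the $i$-th row of $e$ as $\lambda_ic_i$, with $\lambda_i\in D$ and $c_i\in C$. The equation $c=ce$ reads
  \begin{equation}\label{eq:ce}
    c(j)=\sum_{i=1}^n c(i)\lambda_ic_i(j)\qquad(c\in C,\ 1\le j\le n)\:.
  \end{equation}
  For $j=1$ it says that $\sum_ic(i)\lambda_i=1$. So each $c\in C$ is a convex combination of $c_1,\dots,c_n$. As above, it follows that $C$ is finite.

  \textit{Step 3: $Q$ is the row space of a discrete matrix.} Consider the finite meets
  \begin{equation*}
    \mu_i:=\bigwedge_{c\in C,\ 1\le j\le n}c(i)^{-1}c(j)\,c_i(j)^{-1}\in Z\:.
  \end{equation*}
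  They are also meets in $G$, so \eqref{eq:ce} gives $\lambda_i\preceq\mu_i$. Put $z_{ij}:=\mu_ic_i(j)\in Z$. By \eqref{eq:ce} and the definition of $\mu_i$,
  \begin{equation*}
    c(j)\preceq\sum_{i=1}^nc(i)z_{ij}\preceq c(j)\:.
  \end{equation*}
  Thus $c(j)=\bigvee_ic(i)z_{ij}=\frac1n\sum_ic(i)z_{ij}$ for all $c\in C$. So the matrix $e':=\frac1n(z_{ij})$ fixes $Q$ pointwise, and its rows lie in $Q$. Hence $e'$ is idempotent and $D^ne'=Q$. By \eqref{eq:join}, $e'$ is discrete. Finally, $R\cong{\rm End}(_DQ)\cong e'M_n(D)e'$.
\end{proof}

If $K$ has no atoms, case (c) gives only $D$ itself. This happens for the nonnegative reals and for the real max-plus semifield. The first example below shows that case (c) does contain other semirings, and the second shows that the minimal left ideal in (ii) is needed.

\begin{examples}\label{ex:artin}
  a) Let $D$ be the max-plus semifield of the integers. Alternatively, let $D=\{0\}\cup(\mathbb Q_{>0}\times\mathbb Z)$, with
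  \begin{equation*}
    (a,k)+(b,l)=(a+b,\max(k,l)),\qquad (a,k)(b,l)=(ab,k+l)\:.
  \end{equation*}
  In both cases $K$ is infinite cyclic, generated by an atom $g$. The matrix
  \begin{equation*}
    e=\frac12\begin{pmatrix}1&1\\g^{-1}&1\end{pmatrix}
  \end{equation*}
  is discrete, and $C=\{(1,1),(1,g)\}$. So $eM_2(D)e$ is an infinite ideal-simple semiring with exactly four left ideals. It has no zero divisors and is not a division semiring, so it is not a full matrix semiring over a division semiring.\smallskip

  b) Let $S$ consist of a zero element and all strictly increasing left-continuous maps $f:\mathbb R\longrightarrow\mathbb R$ that are unbounded above and below and have a finite set $d(f)$ of discontinuities. Under pointwise maximum and composition, $S$ is a semiring. For finite $F\subset\mathbb R$, the set $S_F:=\{0\}\cup\{h\mid d(h)\supseteq F\}$ is a left ideal. We have $Sf=S_{d(f)}$. Indeed, if $d(h)\supseteq d(f)$, then $hf^{-1}$ extends to an element of $S$ by affine interpolation on the gaps in the image of $f$.

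  Let $L$ be a nonzero left ideal, and choose $0\ne f\in L$ with $|d(f)|$ least. Suppose that some nonzero $g\in L$ is continuous at a point $s\in d(f)$. Since $f(t)>f(s+)$ for $t>s$, there is an increasing homeomorphism $x$ of $\mathbb R$ with $x(g(s))>f(s+)$ and $x(g(t+))<f(t)$ for all $t\in d(g)$. Then $d(f+xg)\subseteq d(f)\setminus\{s\}$, a contradiction. Hence $L=S_{d(f)}=Sf$.

  So $S$ is left noetherian and has no minimal left ideal. If $S_F$ is a two-sided ideal, then $F$ is invariant under translations and so is empty. Thus $S$ is ideal-simple.
\end{examples}

The last example leads to a question that we leave open.

\begin{problem}
  Describe the proper left noetherian ideal-simple semirings.
\end{problem}

\section{Congruence-Simpleness and Chain Conditions}

We now drop ideal-simpleness and the identity element, and assume congruence-simpleness instead. Here nothing like Example~\ref{ex:artin}\,b) can occur.

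Our tool is a density theorem, modelled on Jacobson's description of primitive rings with minimal one-sided ideals \cite[Chapter~IV]{jacobson}. Its finite case is \cite[Theorem~1.7]{zum}, and its complete case is \cite[Theorem~4.6]{knz}; the annihilator arguments are adapted from those papers. Related constructions and characterizations appear in \cite{jkm,kz,kkn}. We have not been able to compare Theorem~\ref{thm:dense} with \cite{kkn} and claim no priority for it. We include a full proof, since our applications depend on it.

Let $l(a)$ and $r(a)$ denote the left and right annihilators of $a$. We call $l(a)$ a \textit{maximal left annihilator} if $a\ne0$ and $l(a)$ is maximal among the left annihilators of nonzero elements, and similarly on the right.

\begin{lemma}\label{lem:cs}
  Let $R$ be a proper congruence-simple hemiring with $RR\ne0$.
  \begin{enumerate}[\ \ (i)\ ]
  \item If $J$ is a nonzero ideal, then every element of $R$ lies below an element of~$J$.
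  \item $xRy\ne0$ for all nonzero $x,y\in R$.
  \item If $xay=0\Leftrightarrow xby=0$ holds for all $x,y\in R$, then $a=b$.
  \item If $R$ has a minimal one-sided ideal, a maximal left or right annihilator, or an infinite element, then $tRt=\{0,t\}$ for some nonzero idempotent $t$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  By Proposition~\ref{prop:zum}, $R$ is additively idempotent.

  (i). The Bourne congruence, which relates $x$ and $y$ when $x+a=y+b$ for some $a,b\in J$, is not the diagonal. So it relates every element to $0$.

  (ii). By (i), a product of two nonzero ideals is nonzero. Hence the ideals $\{x\mid Rx=0\}$ and $\{x\mid xR=0\}$ are zero. So $RxR$ and $RyR$ are nonzero ideals, and their product is nonzero.

  (iii). Since $R$ is zerosumfree, the stated condition on $(a,b)$ defines a congruence. By (ii), this congruence is not universal.

  (iv). Up to symmetry, each hypothesis provides $a\ne0$ such that
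  \begin{equation}\label{eq:ann}
    r(xa)=r(a)\quad\text{whenever } xa\ne0\:.
  \end{equation}
  This is clear if $r(a)$ is maximal. If $a$ lies in a minimal left ideal, then $a\in Rxa$ by (ii), which gives \eqref{eq:ann}. For $a=\infty$, both annihilators are zero by (ii).

  By \eqref{eq:ann}, $xay=0$ iff $xa=0$ or $ay=0$. If $asa\ne0$, two applications of this rule show that also $x(asa)y=0$ iff $xa=0$ or $ay=0$. So $asa=a$ by (iii). Thus $aRa=\{0,a\}$, by (ii). Choose $s$ with $asa=a$, and put $t:=sa$.
\end{proof}

A \textit{dual pair} $(M,N)$ consists of a nonzero semilattice $(M,+,0)$ and a submonoid $N\subseteq{\rm Hom}(M,\mathbf B)$ that separates the points of $M$. For $\varphi\in N$ and $b\in M$, define $e_{\varphi,b}\in\mathbf E_M$ by $e_{\varphi,b}(x):=\varphi(x)b$. Let $\mathbf F(M,N)$ be the set of finite sums of these maps, and put
\begin{equation*}
  \mathbf L(M,N):=\{f\in\mathbf E_M\mid Nf\subseteq N,\text{ and } f\le e_{\varphi,b}\text{ for some }\varphi\in N,\ b\in M\}\:.
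\end{equation*}
Since $fe_{\varphi,b}=e_{\varphi,f(b)}$ and $e_{\varphi,b}f=e_{\varphi f,b}$, the set $\mathbf L(M,N)$ is a hemiring and $\mathbf F(M,N)$ is an ideal in it.

\begin{theorem}\label{thm:dense}
  The following conditions on a proper hemiring $R$ with $RR\ne0$ are equivalent:
  \begin{enumerate}[\ \ (i)\ ]
  \item $R$ is congruence-simple and has a minimal left (right) ideal;
  \item $R$ is congruence-simple, and $tRt=\{0,t\}$ for some nonzero idempotent $t$;
  \item $R$ is isomorphic to a hemiring $S$ with $\mathbf F(M,N)\subseteq S\subseteq\mathbf L(M,N)$, for some dual pair $(M,N)$.
  \end{enumerate}
  Such a hemiring $S$ is simple iff $S=\mathbf F(M,N)$.
\end{theorem}

\begin{proof}
  (i) $\Longrightarrow$ (ii). This is Lemma~\ref{lem:cs}\,(iv).

  (ii) $\Longrightarrow$ (i), (iii). Put $M:=Rt$. By Lemma~\ref{lem:cs}\,(ii), for each nonzero $m\in M$ there is $z\in tR$ with $zm=t$. So $Rt$ is a minimal left ideal, and symmetrically $tR$ is a minimal right ideal. Identify $tRt$ with $\mathbf B$, and let $N$ consist of the maps $\varphi_z:m\longmapsto zm$, where $z\in tR$.

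  For $x,y\in R$ and $m\in M$, we have $xmy=0$ iff $xm=0$ or $ty=0$. Also, $xm=0$ iff $\varphi_{zx}(m)=0$ for all $z\in tR$. By Lemma~\ref{lem:cs}\,(iii), $N$ therefore separates the points of $M$.

  The action on $M$ is a nonzero homomorphism $R\longrightarrow\mathbf E_M$, so it is injective. The element $mz$ acts as $e_{\varphi_z,m}$, and hence $RtR$ maps onto $\mathbf F(M,N)$. For $x\in R$ we have $\varphi_zx=\varphi_{zx}$. By Lemma~\ref{lem:cs}\,(i), we also have $x\le\sum m_iz_i\le(\sum m_i)(\sum z_i)$ for suitable $m_i\in M$ and $z_i\in tR$. So the image of $R$ lies in $\mathbf L(M,N)$.

  (iii) $\Longrightarrow$ (ii). If $\varphi(b)=1$, then $t:=e_{\varphi,b}$ is as required. Suppose that a congruence relates two distinct elements $f,g\in S$. After interchanging them if necessary, we find $m\in M$ and $\varphi\in N$ with $\varphi(f(m))=1$ and $\varphi(g(m))=0$. For all $\psi\in N$ and $b\in M$,
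  \begin{equation*}
    e_{\varphi,b}\,f\,e_{\psi,m}=e_{\psi,b}\qquad\text{and}\qquad e_{\varphi,b}\,g\,e_{\psi,m}=0\:.
  \end{equation*}
  So every $e_{\psi,b}$ is congruent to $0$. Each $h\in S$ satisfies $h+e_{\psi,b}=e_{\psi,b}$ for some $\psi$ and $b$, and so $h$ is congruent to $0$ as well.

  The same formula shows that $\mathbf F(M,N)$ is the least nonzero ideal of $S$. This proves the last assertion.
\end{proof}

\begin{theorem}\label{thm:finite}
  A congruence-simple hemiring that is left or right artinian, or left or right noetherian, is a ring or is finite.
\end{theorem}

\begin{proof}
  Let $R$ be proper. By symmetry, we may assume that the chain condition holds on the left. If $RR=0$, then $\{0\}$ and $R\setminus\{0\}$ are the classes of a congruence, and $|R|=2$. Otherwise $R$ has a minimal left ideal or a maximal left annihilator. By Lemma~\ref{lem:cs}\,(iv) and Theorem~\ref{thm:dense}, we may assume that $\mathbf F(M,N)\subseteq R\subseteq\mathbf L(M,N)$.

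  For a submonoid $N'\subseteq N$, the set $\{f\in R\mid Nf\subseteq N'\}$ is a left ideal. For $b\ne0$, it contains $e_{\varphi,b}$ iff $\varphi\in N'$. So the submonoids of $N$ satisfy one of the chain conditions.

  If $N$ were infinite, Ramsey's theorem would give an infinite chain or antichain $X\subseteq N\setminus\{0\}$. No element of $X$ is a sum of other elements of $X$. Distinct subsets of $X$ would thus generate distinct submonoids, and both chain conditions would fail. Hence $N$ is finite. Then $M$, which embeds in $\mathbf B^N$, is finite, and so is $R$.
\end{proof}

The finite proper congruence-simple hemirings are listed in \cite[Theorem~1.7]{zum}, so the theorem completes the classification under any of the four chain conditions. For simple semirings we obtain the following.

\begin{corollary}\label{cor:simple}
  The following conditions on a proper simple semiring $R$ are equivalent:
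  \begin{enumerate}[\ \ (i)\ ]
  \item $R$ has a minimal one-sided ideal;
  \item $R$ has a maximal left or right annihilator;
  \item $R$ is artinian or noetherian on one side;
  \item $R\cong\mathbf E_M$ for a nonzero finite distributive lattice $M$.
  \end{enumerate}
\end{corollary}

\begin{proof}
  Clearly (iv) implies (i)--(iii), and (iii) implies (i) or (ii). Under (i) or (ii), Lemma~\ref{lem:cs}\,(iv) gives an idempotent $t$ with $tRt\cong\mathbf B$, and $Rt$ is minimal by the proof of Theorem~\ref{thm:dense}. Apply Lemmas~\ref{lem:basic}\,(ii) and~\ref{lem:corner}, and Theorem~\ref{thm:knz}\,(ii).
\end{proof}

We close by returning to four problems posed in \cite{knz}.

\begin{remark}
  a) Let $R$, $t$ and $M=Rt$ be as in Theorem~\ref{thm:dense}. The semimodule $M$ is congruence-simple, because the maps $e_{\varphi,b}$ send any pair of distinct elements, in a suitable order, to all the pairs $(b,0)$. Now let $V$ be a left semimodule with $RV\ne0$ and without proper nonzero subsemimodules. Then $V$ is faithful, so $tv\ne0$ for some $v\in V$, and $m\longmapsto mv$ is an isomorphism from $M$ onto $V$.

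  Complete hemirings have an infinite element, and those without nontrivial complete congruences are congruence-simple \cite[Theorem~4.6]{knz}. So over such a hemiring with nonzero multiplication there is, up to isomorphism of semimodules, exactly one $V$ as above, and it is congruence-simple. This answers Problem~2 of \cite{knz} in the negative and solves Problem~3.\smallskip

  b) Problem~4 of \cite{knz} asks whether every proper simple hemiring with an infinite element has the form $\mathbf F_{M'}$ for a bounded lattice $M'$. In our notation, $\mathbf F_{M'}=\mathbf F(M',\{\varphi_a\mid a\in M'\})$, where $\varphi_a(x)=0$ iff $x\le a$. By Lemma~\ref{lem:cs} and Theorem~\ref{thm:dense}, the hemirings in question with nonzero multiplication are the $R=\mathbf F(M,N)$ in which $M$ and $N$ have greatest elements. Here $R\infty\cong M$ and $\infty R\cong N$ as semilattices. For $R=\mathbf F_{M'}$, these two ordered sets are dual to each other.

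  Now let $M$ consist of an infinite set $X$ and its finite subsets. Let $N\cong M$ consist of the maps that test whether a set meets a given member of $M$. Then $M$ satisfies the descending but not the ascending chain condition, so it is not dual to $N$. Thus the answer is negative.\smallskip

  c) Problem~6 of \cite{knz} asks which proper semirings $R$ admit a \textit{strong semiisomorphism} onto some $\mathbf E_M$, with $M$ a nonzero finite distributive lattice. This means a surjective homomorphism with zero kernel that maps proper ideals to proper ideals. By \cite[Proposition~5.1]{knz}, $R$ admits such a map $\pi$ onto some additively idempotent simple semiring iff $R$ is ideal-simple. Since $l(a)=\pi^{-1}(l(\pi(a)))$, Corollary~\ref{cor:simple} shows that the answer is: exactly the proper ideal-simple semirings with a maximal left annihilator.
\end{remark}

\end{document}
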